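\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\title[Associative rules, snakes, and random polygons]{Associative rules, snakes, and random polygons in the categorification of Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

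\begin{abstract}
We determine the partial flag varieties of type $A$ whose Schubert calculus has a monoidal categorification. They are the Grassmannians and the point--hyperplane incidence varieties. In every other case the Schubert classes are neither the indecomposable objects of an additive monoidal category nor the simple objects of an abelian one. In particular, no rule for their structure constants has associativity bijections satisfying the pentagon axiom. Using random walks, we also classify the fusion rings and the quantum cohomology rings of homogeneous spaces that admit such a rule. It follows that none exists for Kronecker coefficients, for quantum Littlewood--Richardson coefficients outside projective spaces, or for $k$-Schur functions with $k\geq 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Littlewood--Richardson coefficients are the model for most positivity problems in algebraic combinatorics. They are the structure constants of the cohomology of a Grassmannian, they are tensor product multiplicities for $GL_k$, and they count tableaux or hives. The last two descriptions also explain why the product is associative. Knutson--Tao--Woodward \cite{KTW} proved the hive rule by constructing associativity bijections from the octahedron recurrence. Henriques--Kamnitzer \cite{HK} identified these bijections with the associator of the monoidal category of $\mathfrak{gl}_k$-crystals, so they satisfy the pentagon axiom.

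Much less is known for neighboring families of nonnegative integers. The search for counting rules for Kronecker coefficients and for the Schubert structure constants of flag varieties appears in Stanley's list of positivity problems \cite{Stanley}. For two-step flag varieties, and hence for the quantum cohomology of Grassmannians, counting rules are known \cite{Coskun,BKPT}. It is natural to ask whether these rules come from a monoidal category, as the classical one does. More generally, are Schubert structure constants tensor product multiplicities in any monoidal category? In this article we answer both questions.

\subsection{Categorifications of Schubert calculus}

We consider three kinds of categorification of a ring with a distinguished basis; see Section~\ref{sec:prelim} for the definitions.
\begin{itemize}
\item An \emph{associative rule} realizes the structure constants as finite sets, with associativity bijections satisfying the pentagon axiom. Crystals are the main example.
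\item An \emph{additive categorification} realizes the basis by indecomposable objects. Tilting modules and Soergel bimodules are examples.
\item An \emph{abelian categorification} realizes the basis by simple objects, as in the monoidal categorification of cluster algebras \cite{HL}.
\end{itemize}
We assume no rigidity, braiding or unit constraint, and we allow grading shifts.

Let $\Fl(k_1,\dots,k_r;n)$ be the variety of flags in $\mathbb{C}^n$ with dimensions $0<k_1<\dots<k_r<n$, where $r\geq1$.

\begin{maintheorem}\label{thm:A}
For the ring $H^*(\Fl(k_1,\dots,k_r;n);\Z)$ with its Schubert basis, the following are equivalent.
\begin{enumerate}
\item It has an associative rule.
\item It has an additive categorification.
\item It has an abelian categorification.
\item Either $r=1$, or $r=2$ and $(k_1,k_2)=(1,n-1)$.
\end{enumerate}
\end{maintheorem}

Thus the two-step puzzle rule cannot in general be given a coherent associator. The obstruction passes to Schubert polynomials, to quantum cohomology, and to most flag varieties of other Lie types (Corollary~\ref{cor:other}).

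The closest positive result we know is due to Watanabe \cite{Watanabe}. Schubert polynomials are the characters of Kra\'skiewicz--Pragacz modules, and he proved that a tensor product of two such modules is filtered by such modules. These modules need not be simple, and the filtrations need not split. Theorem~\ref{thm:A} shows that neither feature can be removed by changing the category.

\subsection{Snakes}

The obstruction is visible in two variables. Put $x=x_1$, $v=x_1+x_2$ and $g=x_1x_2$. These are Schubert polynomials, and
\[
vx=x_1^2+g,\qquad v^2=(x_1^2+x_1x_2+x_2^2)+g,\qquad vxv=x_1^3+gx+gv
\]
are expansions in the Schubert basis. Since $gv$ occurs only once in $vxv$, the two ways of extracting $g$ from adjacent factors must agree. This is a snake identity, and it makes $x$ behave like a dual of $v$, twisted by $g$. But $g$ also occurs in $v^2$, which makes $v$ a second candidate for that dual. In a fourfold product the two conclusions contradict each other.

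\subsection{Kronecker coefficients and quantum cohomology}

Character rings of finite groups have linear categorifications by definition, so for them only associative rules are in question. Here a different argument applies. Call a based ring of finite rank \emph{transitive} if, for every basis element $b$, the identity occurs in $bb'$ and in $b''b$ for some basis elements $b'$ and $b''$.

\begin{maintheorem}\label{thm:B}
Let $(R,B)$ be a based ring. Suppose there is a ring homomorphism $\pi\colon R\to\bar R$ to a transitive based ring $(\bar R,\bar B)$ of finite rank, with $\pi(B)=\bar B$. Then $(R,B)$ has an associative rule if and only if $B$ is closed under multiplication.
\end{maintheorem}

The proof views an element of a long tensor product as a decorated polygon and chooses one at random. Recurrence forces two diagonals with trivial labels to cross, and a crossing is again a snake.

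\begin{maintheorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item A fusion ring has an associative rule if and only if its basis is a group. In particular, the character ring of a finite group has one if and only if the group is abelian, and the Kronecker coefficients of $S_n$ have none for $n\geq3$.
\item Let $G$ be a simple complex algebraic group and $P$ a proper parabolic subgroup. The small quantum cohomology ring of $G/P$, with basis $\{q^d\sigma_w\}$, has an associative rule if and only if $G/P$ is a projective space.
\item The ring $\Z[h_1,\dots,h_k]$, with its basis of $k$-Schur functions, has an associative rule if and only if $k=1$.
\end{enumerate}
\end{maintheorem}

\subsection{Further remarks}

\begin{remark}
These theorems do not solve Stanley's problems, and they do not exclude counting rules. They settle whether such a rule can carry the coherent associativity that crystals provide. We do not know a source that states this question formally, or an earlier answer to it. For ordinary cohomology outside type $A$, we obtain only the partial classification in Corollary~\ref{cor:other}.
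\end{remark}

\begin{remark}
An associative rule is a lift of a ring to the Burnside $2$-category of finite sets and correspondences. Lawson--Lipshitz--Sarkar \cite{LLS} construct such a lift of Khovanov's arc algebra and use it to build a ring spectrum. These lifts are also the $2$-Segal sets, or decomposition sets, of \cite{DK,GKT}; see \cite{Stern,MM}. Our results give natural rings with positive bases that have no such lift.
\end{remark}

\begin{remark}
Whether snake identities hold automatically in semisimple monoidal categories is studied by Etingof--Penneys \cite{EP}, where crystals are the basic example in which they fail. Our comparison of subobjects of a triple tensor product in Section~\ref{sec:abelian} is in the style of Kang--Kashiwara--Kim--Oh \cite{KKKO}. We use no results from either paper.
\end{remark}

\subsection{Outline}

In Section~\ref{sec:prelim}, we define the three kinds of categorification. In Section~\ref{sec:snakes}, we prove Theorem~\ref{thm:A}. In Section~\ref{sec:polygons}, we introduce random polygons and prove Theorem~\ref{thm:B}. In Section~\ref{sec:applications}, we deduce Theorem~\ref{thm:C}.

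\section{Preliminaries}\label{sec:prelim}

\begin{definition}
A \emph{based ring} $(R,B)$ is a unital ring $R$ with a $\Z$-basis $B$ containing $1$, such that the structure constants are nonnegative. We write $[r:c]$ for the coefficient of $c\in B$ in $r\in R$, and we say that $c$ \emph{occurs} in $r$ if $[r:c]>0$. A subring or two-sided ideal is \emph{based} if it is spanned by a subset of $B$. A \emph{based subquotient} is a based ring obtained by repeatedly passing to based subrings and to quotients by proper based ideals.
\end{definition}

A \emph{semigroupal category} is a category with a bifunctor $\otimes$ and a natural associativity isomorphism satisfying the pentagon axiom. By Mac Lane's coherence theorem \cite{MacLane}, all bracketings of an iterated tensor product are canonically identified. We therefore omit brackets, and we often write $YZ$ for $Y\otimes Z$.

\begin{definition}[cf.\ \cite{DK,HK}]
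An \emph{associative rule} for $(R,B)$ consists of finite sets $N_{ab}^c$ of cardinality $[ab:c]$ and bijections
\[
\bigsqcup_{e\in B}N_{ab}^e\times N_{ec}^d\longrightarrow\bigsqcup_{f\in B}N_{bc}^f\times N_{af}^d
\qquad(a,b,c,d\in B)
\]
satisfying the pentagon axiom. This means that they make the category of finite $B$-labeled sets semigroupal, where the product of a point labeled $a$ and a point labeled $b$ is $\bigsqcup_cN_{ab}^c$, and $\otimes$ distributes over disjoint unions.
\end{definition}

\begin{definition}
An \emph{additive categorification} of $(R,B)$ is an idempotent complete additive category, linear over a field and with finite-dimensional morphism spaces, together with
\begin{itemize}
\item a semigroupal structure that is additive in each variable;
\item a surjective labeling of the isomorphism classes of indecomposable objects by $B$.
\end{itemize}
We require $\langle YZ\rangle=\langle Y\rangle\langle Z\rangle$, where $\langle Y\rangle\in R$ is the sum of the labels of the indecomposable summands of $Y$, counted with multiplicity.

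An \emph{abelian categorification} is an abelian category whose objects have finite length, with a semigroupal structure that is exact in each variable and a surjective labeling of the isomorphism classes of simple objects by $B$. We impose the same identity, with $\langle Y\rangle$ the sum of the labels of the composition factors.
\end{definition}

The labelings need not be injective. For example, all grading shifts of an object may have the same label.

\begin{lemma}\label{lem:inherit}
An associative rule gives both an additive and an abelian categorification. Each of the three structures passes to based subquotients.
\end{lemma}

\begin{proof}
Replacing finite sets by the vector spaces they span turns a rule into a semisimple categorification, which is of both linear kinds.

For a based subring, keep only the sets or objects whose labels lie in it. Now let $I$ be a based ideal. For a rule, keep the sets $N_{ab}^c$ with $a,b,c\notin I$. If $d\notin I$, then every label contributing to an associativity bijection with target $d$ lies outside $I$, so the bijections restrict.

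In the linear cases, call $Y$ negligible if $\langle Y\rangle\in I$. The tensor product of a negligible object with any object is negligible. In the abelian case, take the Serre quotient by the negligible objects. In the additive case, take the quotient by the morphisms factoring through negligible objects. Such a morphism between non-negligible indecomposables is never invertible. Hence these objects remain indecomposable and retain their isomorphism classes.
\end{proof}

\begin{example}\label{ex:free}
Suppose that every product of basis elements, with any number of factors, has all coefficients at most one. Then the associativity bijections are unique. The pentagon commutes because its two sides are label-preserving bijections between sets with distinct labels. This applies in particular when $B$ is closed under multiplication.
\end{example}

\section{Snakes in the cohomology of flag varieties}\label{sec:snakes}

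\subsection{Products of Schubert classes}

Until Section~\ref{sec:classification}, fix $m\geq2$ and $n\geq m+2$, and let $R=H^*(\Fl(1,m;n);\Z)$. We use standard facts about Schubert polynomials from \cite{Manivel}. The Schubert basis of $R$ consists of the $\fS_w$ for permutations $w\in S_n$ with descents in $\{1,m\}$. It contains $x=x_1$. It also contains the Schur polynomials $s_\lambda=s_\lambda(x_1,\dots,x_m)$ with $\lambda_1\leq n-m$. These correspond to the permutations $w_\lambda$ with no descent other than $m$ and with $w_\lambda(i)=i+\lambda_{m+1-i}$ for $i\leq m$. Put
\[
e_j=s_{(1^j)},\qquad v=e_1,\qquad e=e_{m-1},\qquad g=e_m.
\]

\begin{lemma}\label{lem:products}
The following hold in $R$.
\begin{enumerate}
\item Each of $ex$ and $ev$ is a sum of two distinct Schubert classes, one of which is $g$.
\item The products $ge$, $gv$, $gx$ and $g^2$ are Schubert classes, and $gv\neq gx$.
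\item $[exe:ge]=1$.
\item $[gev:g^2]=[exg:g^2]=1$.
\item For $2\leq j\leq m$, we have $e_{j-1}v=e_j+s_{(2,1^{j-2})}$, $[v^j:e_j]=1$ and $e_{j-1}s_{(2)}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements not involving $x$ follow from Pieri's rule and $n-m\geq2$. In particular,
\[
ge=s_{(2^{m-1},1)},\qquad gv=s_{(2,1^{m-1})},\qquad g^2=s_{(2^m)},
\]
and $s_{(2,1^{j-1})}$ occurs in $e_{j-1}s_{(2)}$.

Monk's rule says that $x\fS_w$ is the sum of the $\fS_{wt_{1j}}$ over the transpositions $t_{1j}$ that increase length by one. The permutation of $e$ begins $(1,3,4,\dots,m+1,2)$, and exactly $j=2$ and $j=m+1$ contribute. The second gives $g$, which proves (1). The permutation of $g$ begins $(2,3,\dots,m+1,1)$, and only $j=2$ contributes. The result has a descent at $1$, so it is not the permutation of $gv$. This proves (2).

Next, suppose that $w_\lambda t_{1j}=w_\nu$ has length one more than $w_\lambda$. The first $m$ entries of $w_\nu$ increase, so $j>m$ and only the first of these entries changes. By the length condition it increases by exactly one. Therefore
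\begin{equation}\label{eq:monk}
[xs_\lambda:s_\nu]=
\begin{cases}
1&\text{if $\nu$ is obtained from $\lambda$ by adding a box in row $m$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Applying \eqref{eq:monk} to $e^2=s_{(2^{m-1})}+s_{(2^{m-2},1,1)}$ proves (3). Applying it to $ge$ completes the proof of (4).
\end{proof}

\subsection{Additive categorifications}

In an additive categorification, the endomorphism ring of an indecomposable object $T$ is local, with nilpotent radical. The functor
\[
M_T(Y)=\Hom(T,Y)/\rad(T,Y)
\]
is additive and takes values in vector spaces over the division ring $\End(T)/\rad\End(T)$. The dimension of $M_T(Y)$ is the multiplicity of $T$ as a summand of $Y$. Thus, for an idempotent $p$, the rank of $M_T(p)$ is the multiplicity of $T$ in the image of $p$.

\begin{proposition}\label{prop:additive}
The ring $R$ has no additive categorification.
\end{proposition}

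\begin{proof}
Suppose it has one, and choose indecomposables $E,X,V$ labeled $e,x,v$. By Lemma~\ref{lem:products}(1), there are idempotents
\[
p_1\in\End(EX),\qquad p_2\in\End(XE),\qquad p_3\in\End(EV)
\]
whose images $G_1,G_2,G_3$ are indecomposable and labeled $g$. Let $f_1,f_2,f_3$ be the induced idempotents of $Y=EXEV$. Note that $f_1f_3=f_3f_1=p_1\otimes p_3$.

First consider $EXE$. Its summands $G_1E$ and $EG_2$ are indecomposable and labeled $ge$. By Lemma~\ref{lem:products}(3), they are isomorphic to a single object $T'$, and $M_{T'}(EXE)$ has dimension one. Both $p_1\otimes1$ and $1\otimes p_2$ act on this space as the identity. It follows that $(p_1\otimes1)(1\otimes p_2)(p_1\otimes1)$ restricts to an automorphism of $G_1E$. Tensoring its inverse with $V$ gives $\psi\in\End(Y)$ with
\begin{equation}\label{eq:snake}
\psi f_1f_2f_1=f_1.
\end{equation}

Next consider $XEV$. The map $(1\otimes p_3)(p_2\otimes1)(1\otimes p_3)$ is an endomorphism of $XG_3$ factoring through $G_2V$. These two objects are indecomposable with different labels, by Lemma~\ref{lem:products}(2). The endomorphism is therefore not invertible, so it is nilpotent. Tensoring with $E$ shows that $f_3f_2f_3$ is nilpotent.

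Finally, let $T=G_1G_3$, which is indecomposable and labeled $g^2$. The images of $f_1$, $f_3$ and $f_1f_3$ are $G_1EV$, $EXG_3$ and $T$. Each contains $T$ exactly once, by Lemma~\ref{lem:products}(4). So $M_T(f_1)$ and $M_T(f_3)$ are commuting idempotents of rank one whose product has rank one, and hence they are equal. Consequently $M_T(f_1f_2f_1)=M_T(f_3f_2f_3)$. This map is nilpotent and is supported on a one-dimensional summand, so it is zero. Then \eqref{eq:snake} gives $M_T(f_1)=0$, a contradiction.
\end{proof}

\subsection{Abelian categorifications}\label{sec:abelian}

In an abelian categorification, a composition factor of an object of length two is a subobject or a quotient, but it need not be both. We first show that two of the factors we need can be taken to be subobjects. Throughout, we use that tensoring with an object preserves monomorphisms, epimorphisms and intersections of subobjects.

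\begin{lemma}\label{lem:wedge}
Suppose that $R$ has an abelian categorification $\cC$. After possibly replacing $\cC$ by its opposite category, there are simple objects $E,V,G$ labeled $e,v,g$, such that $G$ is a subobject of both $EV$ and $VE$.
\end{lemma}

\begin{proof}
Choose a simple object $V$ labeled $v$. Then $VV$ has length two, with factors labeled $e_2$ and $s_{(2)}$. Passing to the opposite category if necessary, we may assume that $VV$ has a simple subobject $I_2$ labeled $e_2$. Put $I_1=V$, and for $j\geq3$ define
\[
I_j=I_{j-1}V\cap VI_{j-1}\subset V^{\otimes j}.
\]
We claim that $I_j$ is simple and labeled $e_j$ for $j\leq m$. The lemma follows by taking $E=I_{m-1}$ and $G=I_m$.

Let $3\leq j\leq m$, and assume the claim for $j-1$. By Lemma~\ref{lem:products}(5), the objects $I_{j-1}V$ and $VI_{j-1}$ have length two. The label $e_j$ occurs once in each of them and only once in $V^{\otimes j}$, so it occurs in their intersection. If the claim fails for $j$, then $I_{j-1}V=VI_{j-1}$. In that case, as subobjects of $V^{\otimes(j+1)}$,
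\[
I_{j-1}VV=VI_{j-1}V=VVI_{j-1}\subset V^{\otimes(j-1)}I_2.
\]
So the image of $I_{j-1}VV$ in $V^{\otimes(j-1)}\otimes(VV/I_2)$ is zero. That image is $I_{j-1}\otimes(VV/I_2)$, whose class is $e_{j-1}s_{(2)}\neq0$. This contradiction proves the claim.
\end{proof}

\begin{proposition}\label{prop:abelian}
The ring $R$ has no abelian categorification.
\end{proposition}

\begin{proof}
Suppose it has one. Take $E,V,G$ as in Lemma~\ref{lem:wedge}, and let $X$ be simple and labeled $x$. The objects $EX$ and $XE$ have length two. Let $G_1$ and $G_2$ be their respective factors labeled $g$. Lemma~\ref{lem:products} gives three facts:
\begin{enumerate}
\item[(a)] $G_1E$ and $EG_2$ are simple and labeled $ge$, and this label occurs once in $EXE$;
\item[(b)] $G_2V$ and $XG$ are simple and non-isomorphic;
\item[(c)] $G_1G\neq0$.
\end{enumerate}
We regard $EXG$ as a subobject of $EXEV$ through the inclusion $G\subset EV$.

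\emph{Case 1: $G_1$ and $G_2$ are both subobjects.} By (a), $G_1E=EG_2$ inside $EXE$. By (b), $G_2V\cap XG=0$ inside $XEV$. Hence, inside $EXEV$,
\[
G_1G\subset G_1EV\cap EXG=EG_2V\cap EXG=0.
\]
This contradicts (c).

\emph{Case 2: $G_2$ is a quotient of $XE$.} By (b), the composite $XG\to XEV\to G_2V$ is zero. Therefore the epimorphism $\theta\colon EXEV\to EG_2V$ vanishes on $EXG$.

Suppose that $G_1$ is a subobject of $EX$. The composite $G_1E\to EXE\to EG_2$ is nonzero, since otherwise $ge$ would occur twice in $EXE$. It is thus an isomorphism, and $\theta$ is injective on $G_1EV$. But $G_1G$ lies in both $G_1EV$ and $EXG$, which contradicts (c).

Suppose instead that $G_1$ is a quotient of $EX$. By (a), the epimorphisms from $EXE$ to $G_1E$ and to $EG_2$ have the same kernel. So $EXEV\to G_1EV$ has the same kernel as $\theta$, and it vanishes on $EXG$. The image of $EXG$ under this map is $G_1G$, which again contradicts (c).

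\emph{Case 3: $G_1$ is a quotient of $EX$.} Reverse the order of the tensor product. Since $R$ is commutative, the result is again an abelian categorification. The conclusion of Lemma~\ref{lem:wedge} is symmetric under this reversal, while $G_1$ and $G_2$ are exchanged. We are now in Case~2.
\end{proof}

\subsection{The classification}\label{sec:classification}

We use two standard ways of forming based subquotients in Schubert calculus. For $P\subset Q$, pullback identifies $H^*(G/Q)$ with a based subring of $H^*(G/P)$. For a standard Levi subgroup $L$, the variety $L/(L\cap P)$ is a Schubert variety in $G/P$, and restriction to it is the quotient by a based ideal.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:inherit}, (1) implies both (2) and (3).

Suppose that (4) fails. Then two of the dimensions, $a<b$, satisfy $(a,b)\neq(1,n-1)$. Pass to the based subring $H^*(\Fl(a,b;n))$. After dualizing the flags if necessary, we may assume that $b\leq n-2$. Now restrict to the flags whose smaller member contains a fixed subspace of dimension $a-1$. This gives the based quotient
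\[
H^*(\Fl(1,b-a+1;n-a+1)).
\]
Here $b-a+1\geq2$ and $(n-a+1)-(b-a+1)\geq2$. By Propositions~\ref{prop:additive} and~\ref{prop:abelian} and Lemma~\ref{lem:inherit}, both (2) and (3) fail.

It remains to show that (4) implies (1). For $\Fl(k;n)$, use the monoidal category of crystals of polynomial representations of $\mathfrak{gl}_k$, as in \cite{HK}. Let $N_{\lambda\mu}^\nu$ be the set of components of highest weight $\nu$ in the tensor product of the connected crystals of highest weights $\lambda$ and $\mu$. Connected crystals have no nontrivial automorphisms, so the associator gives an associative rule for Schur polynomials in $k$ variables. The cohomology of $\Fl(k;n)$ is the quotient by the based ideal spanned by the $s_\lambda$ with $\lambda_1>n-k$.

Finally, let $\iota$ embed $\Fl(1,n-1;n)$ in $\mathbb{P}^{n-1}\times\mathbb{P}^{n-1}$ as a divisor of class $y_1+y_2$, where $y_1,y_2$ are the hyperplane classes. The Schubert classes are of two types:
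\begin{itemize}
\item the classes $\iota^*(y_1^iy_2^j)$ with $i+j\leq n-2$;
\item the classes $z_{ij}$ with $\iota_*z_{ij}=y_1^iy_2^j$, for $i,j\leq n-1$ and $i+j\geq n$.
\end{itemize}
Set $z_{ij}=0$ if either index exceeds $n-1$. The map $\iota_*$ is injective in codimensions at least $n-1$, so the projection formula gives
\[
\iota^*(y_1^iy_2^j)=z_{i+1,j}+z_{i,j+1}\quad(i+j\geq n-1),
\qquad
\iota^*(y_1^ay_2^b)\,z_{ij}=z_{i+a,j+b}.
\]
A product of two classes of the second type vanishes, because the variety has dimension $2n-3$. Hence every product of Schubert classes has coefficients at most one, and Example~\ref{ex:free} applies.
\end{proof}

\begin{corollary}\label{cor:other}
The following based rings have no associative rule, no additive categorification and no abelian categorification.
\begin{enumerate}
\item The ring $\Z[x_1,x_2,\dots]$ with its basis of Schubert polynomials.
\item The cohomology and small quantum cohomology of $G/P$, whenever the Dynkin diagram has a subdiagram of type $A$ containing two nodes outside the Levi subgroup of $P$ that are not the two ends of that subdiagram.
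\end{enumerate}
Case (2) includes the complete flag varieties of all simply-laced simple groups of rank at least three, and those of types $B_n$ and $C_n$ for $n\geq4$.
\end{corollary}

\begin{proof}
The first ring has $H^*(\Fl(1,2,3;4))$ as a based quotient. Ordinary cohomology is the quotient of quantum cohomology by the based ideal generated by the quantum parameters. Restricting to the Levi subgroup of the given subdiagram gives a ring for which condition (4) of Theorem~\ref{thm:A} fails. Now apply Lemma~\ref{lem:inherit}.
\end{proof}

\section{Random polygons}\label{sec:polygons}

\subsection{Polygons and their faces}

Fix an associative rule for a based ring $(R,B)$. For $n\geq1$, let $Z_n$ be the disjoint union of the sets $a_1\otimes\dots\otimes a_n$ over all words $a_1,\dots,a_n$ in $B$. Thus $Z_1=B$ and $Z_2=\bigsqcup N_{ab}^c$. We call an element of $N_{ab}^c$ a \emph{triangle} with short sides $a,b$ and long side $c$.

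Bracketings of a word of length $n$ correspond to triangulations of a convex polygon with vertices $0,\dots,n$. Given a triangulation, an element of $Z_n$ is a labeling of its sides and diagonals by $B$, together with a triangle on each triple $i<j<k$ of the triangulation. The short sides of that triangle are the labels of $ij$ and $jk$, and its long side is the label of $ik$.

\begin{lemma}[cf.\ \cite{DK}]\label{lem:faces}
Every $z\in Z_n$ has a face $z_I\in Z_{|I|-1}$ for each $I\subset\{0,\dots,n\}$ with $|I|\geq2$, and $(z_I)_J=z_J$ for $J\subset I$. For each triangulation, taking faces is a bijection from $Z_n$ to the families of triangles that agree along the diagonals.
\end{lemma}

\begin{proof}
Choose a triangulation containing all sides of the subpolygon $I$, and keep the data inside $I$. Any two such triangulations are joined by flips that remove no side of $I$. A flip acts by an associativity bijection, which changes only the data inside one quadrilateral. Flips outside $I$ therefore have no effect, and flips inside $I$ are the identifications defining $Z_{|I|-1}$. By coherence, $z_I$ is well defined. Using a triangulation adapted to both $I$ and $J$ gives $(z_I)_J=z_J$. The last assertion is the description of $Z_n$ given above.
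\end{proof}

In particular, every pair $i<j$ has a label $z_{ij}\in B$, even when the corresponding diagonals cross.

\subsection{Crossing diagonals}

Call $g\in B$ \emph{thin} if $bg\in B$ for every $b\in B$. Equivalently, for each $b$ there is exactly one triangle with short sides $b,g$.

\begin{lemma}\label{lem:cross}
Let $\tau\in Z_3$ have vertices $1,2,3,4$, and suppose that both diagonals $\tau_{13}$ and $\tau_{24}$ are thin. Put $a=\tau_{12}$. Then, for every $b\in B$, there is at most one triangle with short sides $b,a$.
\end{lemma}

\begin{proof}
Let $t$ be such a triangle, placed on the vertices $0,1,2$. Since $\tau_{24}$ is thin, there is a unique triangle on $0,2,4$ with short sides $t_{02},\tau_{24}$. By Lemma~\ref{lem:faces}, these two triangles and $\tau_{234}$ glue to an element $\omega\in Z_4$.

Consider the face $\omega_{1234}$. Its triangle on $2,3,4$ is $\tau_{234}$. Its triangle on $1,2,4$ has short sides $a,\tau_{24}$, so it equals $\tau_{124}$ by thinness. Hence $\omega_{1234}=\tau$.

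Now consider the face $\omega_{0123}$. Its triangle on $1,2,3$ is $\tau_{123}$. Its triangle on $0,1,3$ is the unique one with short sides $b,\tau_{13}$. So $\omega_{0123}$ depends only on $b$ and $\tau$, and the same is true of its face $\omega_{012}=t$.
\end{proof}

\subsection{Recurrence}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $B$ is closed under multiplication, use Example~\ref{ex:free}. Conversely, suppose that $(R,B)$ has an associative rule.

A transitive based ring of finite rank has a Frobenius--Perron dimension, which is a ring homomorphism to $\mathbb{R}$ that is positive on the basis \cite[Proposition 3.3.6]{EGNO}. Composing it with $\pi$ gives $d\colon R\to\mathbb{R}$. This map takes finitely many values on $B$, all positive. Let $D$ be the largest.

Every $g\in B$ with $\pi(g)=1$ is thin. Indeed, $bg$ is a sum of basis elements, each of which maps to a basis element, and $\pi(bg)=\pi(b)$ has exactly one term.

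Choose $S\subset B$ mapping bijectively to $\bar B$, and put $\rho=\sum_{s\in S}s$. Define a random walk on $B$ as follows. From $b$, choose a triangle in $\bigsqcup_{s\in S,\,c\in B}N_{bs}^c$, giving each triangle with long side $c$ the probability
\[
\frac{d(c)}{d(b)\,d(\rho)},
\]
and move to $c$. These probabilities sum to one because $d$ is multiplicative. By transitivity, $1$ occurs in $\pi(b\rho)$. So every step, from any starting point, reaches a thin element with probability at least $\varepsilon=1/(D\,d(\rho))$.

Fix $a\in B$, an integer $l\geq1$, and $n=2l+1$. Let $\Omega$ be the finite set of $z\in Z_n$ with $z_{01}=a$ and $z_{i-1,i}\in S$ for $2\leq i\leq n$. Give $z\in\Omega$ the weight
\[
\mathbf{P}(z)=\frac{d(z_{0n})}{d(a)\,d(\rho)^{n-1}}.
\]
This weight does not refer to a triangulation. We compute its distribution in two of them.

First use all diagonals from the vertex $0$. Then $z$ is a sequence of $n-1$ steps of the walk starting at $a$, and the product of their probabilities telescopes to $\mathbf{P}(z)$. Thus $\mathbf{P}$ is a probability measure, and $z_{01},z_{02},\dots,z_{0n}$ is distributed as the walk.

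Next use all diagonals from the vertex $1$. Fix the face of $z$ on $1,\dots,n$, and sum over the remaining triangle on $0,1,n$. The total weight is
\[
\frac{d(a\,z_{1n})}{d(a)\,d(\rho)^{n-1}}=\frac{d(z_{1n})}{d(\rho)^{n-1}}.
\]
Hence $z_{12},z_{13},\dots,z_{1n}$ is also distributed as the walk, started at $s\in S$ with probability $d(s)/d(\rho)$.

It follows that each of the two lists
\[
z_{02},\dots,z_{0,l+1}\qquad\text{and}\qquad z_{1,l+2},\dots,z_{1,2l+1}
\]
fails to contain a thin element with probability at most $(1-\varepsilon)^l$. Choose $l$ so that $2(1-\varepsilon)^l<1$. Then there are $z\in\Omega$ and indices $1<j<k$ such that $z_{0j}$ and $z_{1k}$ are both thin. These are the two diagonals of the face of $z$ on $\{0,1,j,k\}$, whose first side is $a$.

By Lemma~\ref{lem:cross}, $ba$ is either zero or a basis element for every $b\in B$. It is not zero, since $d(ba)>0$. As $a$ was arbitrary, $B$ is closed under multiplication.
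\end{proof}

\begin{remark}
Some recurrence hypothesis is needed. Crystals give an associative rule for the representation ring of $SL_2$, where the identity occurs in the square of every basis element. The corresponding walk on highest weights is transient.
\end{remark}

\section{Fusion rings, quantum cohomology, and $k$-Schur functions}\label{sec:applications}

We prove the three parts of Theorem~\ref{thm:C} by checking the hypothesis of Theorem~\ref{thm:B} in each case.

\subsection{Fusion rings}

In a fusion ring, $1$ occurs in both $bb^*$ and $b^*b$. So Theorem~\ref{thm:B} applies with $\pi$ the identity. If $B$ is closed under multiplication, then $bb^*=b^*b=1$, and $B$ is a group. For the character ring of a finite group, this says that every irreducible character has degree one, which holds exactly when the group is abelian. This proves part (1).

\subsection{Quantum cohomology}

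Let $R$ be the small quantum cohomology ring of $G/P$, and let $\pi$ set all quantum parameters equal to one. Write $\sigma_w^\vee$ for the Schubert class Poincar\'e dual to $\sigma_w$. The coefficient of $q^d\sigma_w$ in $\sigma_u*\sigma_{u'}$ is the Gromov--Witten invariant $\langle\sigma_u,\sigma_{u'},\sigma_w^\vee\rangle_d$. It is nonnegative and symmetric in its three arguments.

Fulton--Woodward \cite{FW} proved that the quantum product of two Schubert classes is never zero. In particular, some $q^d\sigma_w$ occurs in $\sigma_u*[\mathrm{pt}]$. By symmetry, $q^d\cdot1$ occurs in $\sigma_u*\sigma_w^\vee$. The commutative ring $\pi(R)$ is therefore transitive, and it remains to decide when the basis of $R$ is closed under multiplication.

For $\mathbb{P}^m$ the basis consists of the powers of the hyperplane class, so it is closed. Conversely, suppose that the basis is closed. Then each classical product of Schubert classes is a Schubert class or zero. Let $W^P$ be the set of minimal length coset representatives. Chevalley's formula reads
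\[
\sigma_{s_j}\sigma_w=\sum_\beta\langle\omega_j,\beta^\vee\rangle\,\sigma_{ws_\beta},
\]
where $\beta$ runs over the positive roots with $ws_\beta\in W^P$ and $\ell(ws_\beta)=\ell(w)+1$.

Suppose that two distinct nodes $i,j$ lie outside the Levi subgroup of $P$. Let $i=i_1,\dots,i_l=j$ be the path between them in the Dynkin diagram, and put $w=s_{i_{l-1}}\cdots s_{i_1}$. The elements $w$, $ws_j$ and $s_jw$ have all their right descents in $\{i,j\}$, so they lie in $W^P$. The last two are distinct, because $s_j$ does not commute with $s_{i_{l-1}}$. They equal $ws_\beta$ for $\beta=\alpha_j$ and $\beta=w^{-1}\alpha_j$, respectively. Since $w$ fixes $\omega_j$, both have coefficient one in $\sigma_{s_j}\sigma_w$. This is a contradiction.

So $G/P$ has Picard rank one. Its Schubert divisor is very ample, and its top power is nonzero. That power must be the class of a point. Thus $G/P$ embeds as a projective variety of degree one, so it is a projective space. This proves part (2).

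\subsection{$k$-Schur functions}

The $k$-Schur functions $s_\lambda^{(k)}$ are indexed by the partitions with parts at most $k$, and they form a basis of $R=\Z[h_1,\dots,h_k]$. Their structure constants are nonnegative \cite{Lam}. We need two results of Lapointe--Morse \cite{LM}, in which $\cup$ denotes the union of multisets of parts.
\begin{itemize}
\item We have $h_\lambda=s^{(k)}_\lambda+\sum_{\mu\vartriangleright\lambda}K^{(k)}_{\mu\lambda}s^{(k)}_\mu$ for integers $K^{(k)}_{\mu\lambda}$, where $\vartriangleright$ is the strict dominance order.
\item For each rectangle $Q_i=(i^{\,k+1-i})$ with $1\leq i\leq k$, we have $s^{(k)}_{Q_i}s^{(k)}_\lambda=s^{(k)}_{Q_i\cup\lambda}$.
\end{itemize}
By the second result, $R$ is free over $\Z[s^{(k)}_{Q_1},\dots,s^{(k)}_{Q_k}]$. A basis is indexed by the $k!$ partitions in which each part $i$ appears at most $k-i$ times. Setting every $s^{(k)}_{Q_i}$ equal to one therefore defines a homomorphism $\pi$ onto a commutative based ring of finite rank, and $\pi$ takes basis onto basis.

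Union of partitions preserves dominance order, so the first result implies that $s^{(k)}_{\lambda\cup\nu}$ occurs in $s^{(k)}_\lambda s^{(k)}_\nu$. Given $\lambda$, choose $\nu$ so that $\lambda\cup\nu$ is a union of rectangles $Q_i$. Then $1$ occurs in $\pi(s^{(k)}_\lambda s^{(k)}_\nu)$, so $\pi(R)$ is transitive.

For $k\geq2$ we have $h_1^2=s^{(k)}_{(2)}+s^{(k)}_{(1,1)}$, so the basis is not closed under multiplication. For $k=1$ the basis consists of the powers of $h_1$. Theorem~\ref{thm:B} now gives part (3), which completes the proof of Theorem~\ref{thm:C}. \qed

\begin{thebibliography}{KKKO15}

\bibitem[BKPT16]{BKPT} A.~Buch, A.~Kresch, K.~Purbhoo, and H.~Tamvakis, \emph{The puzzle conjecture for the cohomology of two-step flag manifolds}, J. Algebraic Combin. 44 (2016).

\bibitem[Cos09]{Coskun} I.~Coskun, \emph{A Littlewood--Richardson rule for two-step flag varieties}, Invent. Math. 176 (2009).

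\bibitem[DK19]{DK} T.~Dyckerhoff and M.~Kapranov, \emph{Higher Segal Spaces}, Lecture Notes in Math. 2244, Springer, 2019.

\bibitem[EGNO15]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor Categories}, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem[EP24]{EP} P.~Etingof and D.~Penneys, \emph{Rigidity of non-negligible objects of moderate growth in semisimple braided categories}, preprint, 2024.

\bibitem[FW04]{FW} W.~Fulton and C.~Woodward, \emph{On the quantum product of Schubert classes}, J. Algebraic Geom. 13 (2004).

\bibitem[GKT18]{GKT} I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks, \emph{Decomposition spaces, incidence algebras and M\"obius inversion I: Basic theory}, Adv. Math. 331 (2018).

\bibitem[HK06]{HK} A.~Henriques and J.~Kamnitzer, \emph{The octahedron recurrence and $\mathfrak{gl}_n$ crystals}, Adv. Math. 206 (2006).

\bibitem[HL10]{HL} D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. 154 (2010).

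\bibitem[KKKO15]{KKKO} S.-J.~Kang, M.~Kashiwara, M.~Kim, and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem[KTW04]{KTW} A.~Knutson, T.~Tao, and C.~Woodward, \emph{A positive proof of the Littlewood--Richardson rule using the octahedron recurrence}, Electron. J. Combin. 11 (2004).

\bibitem[Lam08]{Lam} T.~Lam, \emph{Schubert polynomials for the affine Grassmannian}, J. Amer. Math. Soc. 21 (2008).

\bibitem[LLS23]{LLS} T.~Lawson, R.~Lipshitz, and S.~Sarkar, \emph{Khovanov spectra for tangles}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[LM07]{LM} L.~Lapointe and J.~Morse, \emph{A $k$-tableau characterization of $k$-Schur functions}, Adv. Math. 213 (2007).

\bibitem[Mac63]{MacLane} S.~Mac Lane, \emph{Natural associativity and commutativity}, Rice Univ. Studies 49 (1963).

\bibitem[Man01]{Manivel} L.~Manivel, \emph{Symmetric Functions, Schubert Polynomials and Degeneracy Loci}, SMF/AMS Texts Monogr. 6, 2001.

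\bibitem[MM25]{MM} S.~Marx and R.~Mehta, \emph{Coherent span-valued 2D TQFTs}, arXiv:2512.24887.

\bibitem[Sta00]{Stanley} R.~Stanley, \emph{Positivity problems and conjectures in algebraic combinatorics}, in Mathematics: Frontiers and Perspectives, AMS, 2000.

\bibitem[Ste21]{Stern} W.~Stern, \emph{2-Segal objects and algebras in spans}, J. Homotopy Relat. Struct. 16 (2021).

\bibitem[Wat15]{Watanabe} M.~Watanabe, \emph{Tensor product of Kra\'skiewicz and Pragacz modules}, J. Algebra 443 (2015).

\end{thebibliography}

\end{document}
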